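\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
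\newcommand{\w}{{\underline w}}
\newcommand{\wrank}{\operatorname{rk}_{\w}}
\newcommand{\wdeg}{\deg_{\w}}
\numberwithin{equation}{section}

\begin{document}

\title[Components of moduli spaces of coherent systems]{Irreducible components of moduli spaces of coherent systems on curves of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a general curve of compact type with an arbitrary polarization. For large $\alpha$ and for all $r$ and $d$, we find all the irreducible components of the moduli spaces of $\alpha$-stable coherent systems on $C$ with degree $d$, $r+1$ sections and constant rank $r$ or $1$. Every component is generically smooth, and we compute its dimension, which can exceed the Brill--Noether number. We deduce when these spaces are non empty and which components correspond under the dual span construction. On general nodal curves which are not of compact type, the same spaces have arbitrary singularities.
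\end{abstract}

\maketitle

\section*{Introduction}

A coherent system of type $(r,d,k)$ on a smooth curve is a vector bundle of rank $r$ and degree $d$ together with a $k$-dimensional space of sections. Its stability depends on a parameter $\alpha$. When $k=r+1$, Butler's dual span construction \cite{But} relates coherent systems to linear series. On a Petri curve this gives a complete picture for large $\alpha$: the moduli space is non empty exactly when the Brill--Noether number is non negative, it has the expected dimension, and it is irreducible if this dimension is positive \cite[Theorem 5.11]{BGMN}.

King and Newstead \cite{KN} constructed the moduli spaces on polarized singular curves, and Bhosle \cite{Bho} studied irreducible nodal curves. Let now $C$ be a curve of compact type of genus $g$, with components $C_1,\dots,C_\gamma$ of genera $g_i$, and let $\w$ be a polarization. For $n\in\{1,r\}$ we denote by $\G_n(d)$ the moduli space of $(\w,\alpha)$-stable coherent systems of rank $n$ on every component, with degree $d$ and $r+1$ sections, for $\alpha$ large. Both spaces have expected dimension
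$$\beta=g+(r+1)(d-r-g).$$
Brivio and Favale \cite[Theorems B and C]{BF1} proved, for $g_i\ge2$, that every decomposition $d=\sum d_i$ with $d_i\geq\max(2g_i+1,g_i+r)$ gives a component of $\G_1(d)$ and a component of $\G_r(d)$. These two components have dimension $\beta$, they are birational by the dual span, and they dominate the products of the moduli spaces of the $C_i$. Related work on reducible curves concerns the case $k<r$ \cite{BF3}, Brill--Noether loci \cite{BF4} and slope stability of kernel bundles \cite{BF2,SMS}. As far as we know, the other components of $\G_r(d)$, and the case of small degree, have not been described.

In this paper we find all the components, in all degrees and for all polarizations. A point $(E,V)$ of $\G_r(d)$ defines maps $f_i\colon C_i\to\PP^r$, which need not agree at the nodes, and the same holds in rank one. We record the degree $e_i$ of $f_i$, the dimension $s_i$ of the span of its image, and the number $t_i$ of smooth points of $C$ on $C_i$ where $E$ is not generated by the given sections. At a node $p$ we put $c_p=0$ if the two maps agree. Otherwise it turns out that, at a general point of a component, $E$ is either generated and not locally free at $p$ ($c_p=1$), or locally free and not generated ($c_p=2$).

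Accordingly, a \emph{pattern} of degree $d$ is a collection $\tau=(s_i,e_i,t_i,c_p)$ of non negative integers with $s_i\le r$, $c_p\le2$, $e_i=0$ if $s_i=0$, and
$$\sum_i(e_i+t_i)+\sum_pc_p=d,\qquad \rho_i:=g_i-(s_i+1)h_i\geq0,\quad\text{where } h_i:=g_i-e_i+s_i .$$
A node is \emph{broken} if $c_p>0$. We write $k_i$ for the number of broken nodes on $C_i$ and $\nu_c$ for the number of nodes with $c_p=c$, and we set
$$\mu(\tau)=\prod_{i:\,\rho_i=0}\Big(g_i!\prod_{j=0}^{s_i}\frac{j!}{(h_i+j)!}\Big).$$
For a subcurve $B$ let $w_B=\sum_{i\in B}w_i$ and
$$\kappa(B)=\sum_{i\in B}(s_i+1)-\#\{p\in\Sing B: c_p=0\}.$$
The pattern is \emph{stable in rank $n$} if $\kappa(B)\geq(r+1)w_B$ for all $B$ and if, whenever equality holds for some $B\ne C$, the explicit inequality of Definition \ref{def:stable} is satisfied. Equality never occurs if $\w$ is \emph{off the walls}, that is, if $(r+1)w_B\notin\mathbb Z$ for all $B\neq C$.

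Our main results are proved in Theorem \ref{thm:main} and read as follows. The word ``general'' refers to curves with a given dual graph and given genera, and is made precise in Definition \ref{def:general}.

\begin{thmA}
Let $C$ be a general curve of compact type, $\w$ any polarization, $r\geq1$ and $d$ any integer. Every pattern $\tau$ of degree $d$ which is stable in rank $r$ and satisfies
\begin{equation}\tag{A}\label{A}
t_i+k_i\leq(r-s_i)h_i\qquad\text{for all }i
\end{equation}
gives $\mu(\tau)$ irreducible components of $\G_r(d)$. They are generically smooth, of dimension
$$\beta+\sum_i\big((r-s_i)h_i-t_i\big)-\nu_1-2\nu_2 .$$
Each irreducible component of $\G_r(d)$ is obtained exactly once.
\end{thmA}

\begin{thmB}
Under the same hypotheses, let $r\geq2$. Consider the patterns $\tau$ of degree $d$ which are stable in rank $1$ and satisfy the following condition.
\begin{itemize}
\item[(B)] If $s_i>0$ then $t_i=0$. Moreover there are integers $1\le m_{i,p}\le r-s_i$, one for each $i$ and each broken node $p\in C_i$, such that $m_{i,p}=1$ if $c_p=1$, $m_{i,p}+m_{j,p}=r+1$ if $p=C_i\cap C_j$ has $c_p=2$, and
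$$rt_i+\sum_pm_{i,p}\leq(r-s_i)h_i\qquad\text{for all } i.$$
\end{itemize}
Every such $\tau$ gives $\mu(\tau)$ irreducible components of $\G_1(d)$. They are generically smooth, of dimension
$$\beta+\sum_i\big((r-s_i)h_i-rt_i\big)-\nu_1-(r+1)\nu_2 .$$
Each irreducible component of $\G_1(d)$ is obtained exactly once.
\end{thmB}

The components of \cite{BF1} have $s_i=r$ and $e_i=d_i$ for all $i$. Components of this kind exist precisely when $d_i\geq g_i+r-\lfloor g_i/(r+1)\rfloor$. As the theorems show, there can be many others, of larger dimension, or consisting of non generated systems, or containing no vector bundle (see Example \ref{ex}). We also get a necessary and sufficient condition for non emptiness (Corollary \ref{cor:nonempty}).

For the dual span no generality is needed. The following is Theorem \ref{thm:dual}; its second part removes the degree bound from \cite[Theorem C]{BF1}.

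\begin{thmC}
Let $C$ be any curve of compact type, with $\delta$ nodes.
\begin{enumerate}
\item If $\w$ is off the walls, the dual span is an isomorphism between the open subschemes of generated systems in $\G_1(d)$ and in $\G_r(d)$.
\item For any $\w$ and any decomposition $d=\sum d_i$, the morphisms $C\to\PP^r$ which are non degenerate of degree $d_i$ on each $C_i$ define open subschemes of $\G_1(d)$ and of $\G_r(d)$, which are isomorphic by the dual span. Restriction makes them a locally trivial fibration over the product of the schemes of base point free $g^r_{d_i}$'s on the $C_i$, with smooth rational fibre of dimension $\delta r(r+1)$.
\end{enumerate}
\end{thmC}

The hypothesis on $\w$ in (1) cannot be dropped (Remark \ref{rem:wall}). Neither can compact type be dropped from Theorem A: on general nodal curves, every singularity defined over $\mathbb Z$ occurs already for $r=2$ (Theorem \ref{thm:murphy}). We do not treat small values of $\alpha$ or $k>r+1$.

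As in \cite{BGMN}, we pass to a Quot scheme. On an irreducible curve such schemes are irreducible in large degree (see \cite{PR} for smooth curves and \cite{Ra} for nodal ones), but here we need all their components. We find them by studying the residues of tangent vectors at the nodes and at the base points. Section \ref{sec:prel} contains preliminaries. In Section \ref{sec:quot} we introduce the Quot schemes and prove Theorem C. In Section \ref{sec:constr} we construct the families attached to a pattern, and in Section \ref{sec:comp} we decide which of them are components. In Section \ref{sec:moduli} we study their stability and prove Theorems A and B. Section \ref{sec:murphy} deals with arbitrary nodal curves.

\section{Nodal curves and coherent systems}\label{sec:prel}

We work over $\CC$. Let $C$ be a connected nodal curve of arithmetic genus $g$, with $\delta$ nodes and smooth components $C_1,\dots,C_\gamma$ of arbitrary genera $g_i$. It is of \emph{compact type} if its dual graph is a tree. A \emph{subcurve} $B$ is a non empty union of components, possibly disconnected. We write $i\in B$ for $C_i\subseteq B$, we denote by $B^c$ the union of the other components, and we put $\Delta_B=B\cap B^c$.

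A sheaf has \emph{depth one} if it has no non zero subsheaf of finite length. For such a sheaf $E$, we denote by $E_B$ its restriction to $B$ modulo torsion, and we put $E_i=E_{C_i}$. Since $C$ is Gorenstein, $E$ is reflexive, $\mathcal Ext^1(E,\OO_C)=0$ and
\begin{equation}\label{eq:serre}
\chi(E^*)=-\chi(E\otimes\omega_C)=-\chi(E)-\sum_i\operatorname{rk}(E_i)\deg\omega_C|_{C_i}.
\end{equation}
By the vanishing of $\mathcal Ext^1$, the dual of a flat family of depth one sheaves is flat and commutes with base change \cite[Theorem 1.10]{AK}.

A \emph{polarization} $\w$ is a vector of positive rational numbers $w_i$ with sum $1$. One sets $\wrank E=\sum w_i\operatorname{rk}E_i$ and $\wdeg E=\chi(E)-\wrank(E)\chi(\OO_C)$. A \emph{coherent system} is a depth one sheaf $E$ with a subspace $W\subseteq H^0(E)$. It is \emph{generated} if $W\otimes\OO_C\to E$ is surjective, and \emph{generically generated} if the cokernel has finite length. It is \emph{$(\w,\alpha)$-stable} if every proper non zero subsystem has smaller slope, where the slope of $(E,W)$ is $(\wdeg E+\alpha\dim W)/\wrank E$. Stability is an open condition, and stable systems have only scalar automorphisms and have a moduli space \cite{KN}.

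Throughout the paper we fix $r\ge1$ and $d$, and we put
$$N=r+1,\qquad n\in\{1,r\}.$$
We consider systems with $\operatorname{rk}E_i=n$ for all $i$, $\wdeg E=d$ and $\dim W=N$. The next lemma is a form of \cite[Proposition 4.5]{BGMN} and of the results of \cite[Section 3]{BF1}. We include the proof since we allow all genera.

\begin{lemma}\label{lem:alpha}
For $\alpha$ large in terms of $C,\w,r,d$, the system $(E,W)$ is $(\w,\alpha)$-stable if and only if it is generically generated and the following holds for all subspaces $0\ne W'\subsetneq W$. If $F\subseteq E$ is the saturation of the subsheaf generated by $W'$, then
$$\theta(W'):=N\wrank F-n\dim W'\geq0,$$
and in case of equality $\chi(F)<\frac{\dim W'}{N}\chi(E)$.
\end{lemma}

\begin{proof}
Stability means that all proper non zero subsystems $(F,W')$ satisfy
$$n\chi(F)-\wrank(F)\chi(E)<\alpha\,(N\wrank F-n\dim W').$$
The coefficient of $\alpha$ takes finitely many values. A depth one sheaf $G$ of ranks at most $n$, generically generated by global sections, has $\chi(G)\geq\sum\chi(G_i)-n\delta\geq-n(\sum g_i+\delta)$. So the left hand side is bounded below when $W'$ generically generates $F$. For large $\alpha$, stability therefore forces $\theta(W')\ge0$ for all $W'$. For $W'=W$ this says that $(E,W)$ is generically generated.

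If $(E,W)$ is generically generated, the same bound, applied to quotients of $E$, bounds the left hand side above for all $F$. Hence a positive coefficient of $\alpha$ implies the inequality. If $\theta\ge0$, a coefficient can vanish only when $F$ has finite colength in the saturated subsheaf attached to $W'$, and it is enough to test that subsheaf.
\end{proof}

From now on ``stable'' means stable for large $\alpha$, and $\G_n(d)$ is the corresponding moduli space.

We recall some classical facts \cite[Chapters IV and V]{ACGH}. Let $C_i$ be a Petri curve, $h=g_i-e+s$ and $\rho=g_i-(s+1)h$. The scheme $G^s_e(C_i)$ of linear series is non empty if and only if $\rho\geq0$, and then it is smooth of dimension $\rho$. It is irreducible if $\rho>0$, and it consists of $g_i!\prod_{j=0}^s j!/(h+j)!$ points if $\rho=0$. A general point $(L,W)$ of any component has $h^1(L)=\max(h,0)$, and it is base point free if $s\geq1$. If $C_i$ is general and $s\geq2$, it defines a map which is birational onto its image \cite{EH}.

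\begin{definition}\label{def:general}
A curve of compact type is \emph{general} (for the given $r$ and $d$) if each $C_i$ is a Petri curve and if, for $(s,e)=(0,0)$ and for $1\le s\le r$, $e\le d$, a general point $(L,W)$ of each component of $G^s_e(C_i)$ satisfies:
\begin{itemize}
\item[(G1)] any set of at most $s+1$ nodes on $C_i$ imposes independent conditions on $W$;
\item[(G2)] any set of at most $h^1(L)$ nodes on $C_i$ imposes independent conditions on $H^0(\omega_{C_i}\otimes L^{-1})$;
\item[(G3)] if $D$ is a sum of at most $s-1$ distinct nodes on $C_i$, then $W(-D)$ generates $L(-D)$.
\end{itemize}
\end{definition}

These conditions hold when the $C_i$ and the nodes are general in moduli. Indeed, there are finitely many components to consider, and by openness it is enough to check one general series on each of them. For a fixed series and general points, (G1) and (G2) are clear. For (G3) with $s\ge2$, the points of $D$ lie on a general hyperplane section of a birational image of $C_i$. This section is reduced, and any $s$ of its points are independent by the general position theorem \cite[Chapter III, \S1]{ACGH}.

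\section{Quot schemes and the dual span construction}\label{sec:quot}

Fix a vector space $V$ of dimension $N$, and let $\PP^r$ be the space of its lines. We put $A=V$ in the case $n=1$, and $A=V^*$ in the case $n=r$. In both cases $\Gr(n,A)=\PP^r$. Let $Q_n$ be the Quot scheme of subsheaves
$$S\subset A\otimes\OO_C,\qquad \operatorname{rk}S_i=n\ \text{ for all } i,\qquad\chi(S)=n\chi(\OO_C)-d.$$
Setting $E=S^*$ identifies $Q_n$ with the space of generically surjective maps $A^*\otimes\OO_C\to E$, where $E$ has depth one, rank $n$ and $\wdeg E=d$. This also holds in families. Let $Q_n^s$ be the open subset where $(E,A^*)$ is a stable coherent system. A point of $Q_n^s$ is a stable system with a basis of its space of sections, up to a scalar. Hence
\begin{equation}\label{eq:bundle}
Q_n^s\longrightarrow\G_n(d)\quad\text{is a principal $\PGL(V)$-bundle.}
\end{equation}
Note that $\beta+N^2-1=Nd-r(g-1)$.

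For $S\in Q_n$, let $K_i\subset A\otimes\OO_{C_i}$ be the subbundle generically equal to $S_i$. It defines a morphism $f_i\colon C_i\to\PP^r$, of some degree $e_i$. We put $L_i=f_i^*\OO(1)$, we let $U_i\subseteq V$ be the span of the image of $f_i$, and we set $U_B=\sum_{i\in B}U_i$. The saturation of $S$ is
$$K=\{\sigma\in A\otimes\OO_C:\ \sigma|_{C_i}\in K_i\text{ for all }i\},$$
and $T=K/S$ has finite length. The cokernel of $A^*\otimes\OO_C\to E$ is $\mathcal Ext^1(T,\OO_C)$. So $E$ is generated by $A^*$ if and only if $S=K$.

Let $p\in C_i\cap C_j$ be a node, with local coordinates $x$ on $C_i$ and $y$ on $C_j$, so that $xy=0$. If $f_i(p)=f_j(p)$, then $K$ is a subbundle near $p$. Otherwise the fibres $K_i|_p$ and $K_j|_p$ meet in dimension $n-1$. We can then find a local basis $a_1,\dots,a_{n-1},u,v,\dots$ of $A\otimes\OO_C$ such that $a_1,\dots,a_{n-1},u$ restrict to a basis of $K_i$, and $a_1,\dots,a_{n-1},v$ restrict to a basis of $K_j$. Thus
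\begin{equation}\label{eq:local}
K_p=\OO^{n-1}\oplus\OO\,xu\oplus\OO\,yv .
\end{equation}
Comparing $K$ with $\bigoplus K_i$ we obtain
\begin{equation}\label{eq:chiK}
\chi(K)=n\chi(\OO_C)-\sum e_i-\#\{\text{nodes where the two maps disagree}\}.
\end{equation}
This formula does not use that $C$ is connected.

\begin{proposition}\label{prop:stab}
A point $S\in Q_n$ lies in $Q_n^s$ if and only if $\dim U_B\geq Nw_B$ for all subcurves $B$ and, whenever equality holds with $B\neq C$,
$$\chi(E_B)>w_B\chi(E)\quad(\text{case }n=1),\qquad\quad\chi(F^B)<w_B\chi(E)\quad(\text{case }n=r).$$
Here $F^B\subset E$ is the saturation of the subsheaf generated by $U_B$.
\end{proposition}

\begin{proof}
For $0\neq U\subsetneq V$, let $B(U)$ be the union, possibly empty, of the $C_i$ with $U_i\subseteq U$. In the case $n=r$, the subsheaf generated by $U$ has rank $\dim U-1$ on $B(U)$ and rank $\dim U$ elsewhere. In the case $n=1$, the subsheaf generated by $U^\perp\subset V^*$ has rank $0$ on $B(U)$ and rank $1$ elsewhere, and its saturation is the kernel of $E\to E_{B(U)}$. In both cases we get
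$$\theta=\dim U-Nw_{B(U)} .$$
So $\theta\ge0$ for all $U$ if and only if $\dim U_B\ge Nw_B$ for all $B$. If this holds, then $A^*\to H^0(E)$ is injective, since its kernel would have $\theta<0$. Moreover $\theta$ vanishes exactly for the spaces $U=U_B$ with $B\ne C$ and $\dim U_B=Nw_B$, and then $B(U)=B$. We conclude by Lemma \ref{lem:alpha}.
\end{proof}

The \emph{dual span} of a generated system $(E,W)$ is the dual of the kernel of $W\otimes\OO_C\to E$, with the sections given by $W^*$.

\begin{theorem}\label{thm:dual}
Theorem C holds. Its first part holds also when $C$ is not of compact type.
\end{theorem}

\begin{proof}
We dualize the exact sequences $0\to S\to V\otimes\OO_C\to M\to0$ in which $M$ has depth one. This gives an equivariant isomorphism between the open subschemes $\{S=K\}$ of $Q_1$ and of $Q_r$. It is the dual span, and it preserves the maps $f_i$. If $\w$ is off the walls, it preserves stability by Proposition \ref{prop:stab}. By \eqref{eq:bundle} this proves (1).

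The locus in $Q_n$ where $S$ is a subbundle is open, and it is the scheme of morphisms $C\to\PP^r$ of degree $d$. Those considered in (2) form an open subset. They have $U_B=V$ for all $B$, so they are stable for every $\w$ and for both values of $n$. This gives the isomorphism in (2). It commutes with restriction to $C_i$, because an exact sequence of vector bundles remains exact on $C_i$.

Locally on the product of the schemes of base point free series, choose maps $f_i$ representing the series. The dual graph is a tree and $\PGL(V)\to\PP^r$ is locally trivial, so we may assume that the $f_i$ agree at the nodes. The fibre consists of the tuples $(\phi_if_i)$ with $\phi_i\in\PGL(V)$, $\phi_1=1$, and $\phi_i^{-1}\phi_j$ fixing $f_i(p)$ for every node $p=C_i\cap C_j$. Thus the fibration is locally trivial, with fibre $P^\delta$, where $P\subset\PGL(V)$ is the stabilizer of a point. This group has dimension $r(r+1)$.
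\end{proof}

\section{Construction of coherent systems with a given pattern}\label{sec:constr}

In Sections \ref{sec:constr}--\ref{sec:moduli}, $C$ is a general curve of compact type. When $r=1$ we use only the case $n=r$, so that from now on ``$n=1$'' implies $r\geq2$.

Let $\tau$ be a pattern of degree $d$, and put $t=\sum t_i$. Let $\M_\tau$ be the space of tuples $f=(f_i\colon C_i\to\PP^r)$ such that $\deg f_i=e_i$, $\dim U_i=s_i+1$, and the maps disagree exactly at the broken nodes. We set
\begin{equation}\label{eq:mi}
\sigma_i=\rho_i+N(s_i+1)-1=Ne_i-r(g_i-1)+(r-s_i)h_i .
\end{equation}
This is the dimension of the space of maps $f_i$ with invariants $(s_i,e_i)$.

Given base point free series $(L_i,W_i)\in G^{s_i}_{e_i}(C_i)$, put $H_i=W_i^*$. For a node $p\in C_i$, let $\eta_{i,p}\in H_i$ be the evaluation at $p$, in some trivialization of $L_i|_p$. We define
\begin{equation}\label{eq:H}
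H=\Big(\bigoplus_iH_i\Big)\Big/\big\langle\eta_{i,p}-\eta_{j,p}:\ p=C_i\cap C_j,\ c_p=0\big\rangle .
\end{equation}
A forest with at least one edge has at least two leaves. Hence these relations are independent, and each $H_i$ injects into $H$. We call \emph{blocks} the connected components of the normalization of $C$ at the broken nodes. There are $\gamma-\nu_0$ blocks, and $H$ is a direct sum with one summand for each of them.

\begin{lemma}\label{lem:M}
The space $\M_\tau$ is the disjoint union of $\mu(\tau)$ irreducible components, of dimension $\sum\sigma_i-r\nu_0$. A general point of any of them is given by general series $(L_i,W_i)$ and a general linear map $\ell\colon H\to V$.
\end{lemma}

\begin{proof}
A general $\ell$ is injective on each $H_i$, and sends $\eta_{i,p},\eta_{j,p}$ to independent vectors for every broken node $p$. Any $\ell$ with these properties defines a point of $\M_\tau$. Conversely, a point of $\M_\tau$ gives injections $H_i\to V$, up to scalars. Since the dual graph is a tree, they can be rescaled so as to descend to $H$, and the result is unique up to one scalar for each block. Locally on the base point free locus of $\prod G^{s_i}_{e_i}(C_i)$, the spaces $\Hom(H,V)$ form a vector bundle. This locus is smooth and has $\mu(\tau)$ components. The dimension of $\M_\tau$ is $\sum\rho_i+N\dim H-(\gamma-\nu_0)=\sum\sigma_i-r\nu_0$.
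\end{proof}

Each $f\in\M_\tau$ defines a sheaf $K$. Let $Z_\tau$ be the set of kernels $S$ of surjections $K\to T=\bigoplus\CC_q$, for all $f\in\M_\tau$, where $q$ runs over $t_i$ distinct smooth points of $C$ on each $C_i$ and over the nodes with $c_p=2$. At these nodes we require that neither $xu$ nor $yv$ is sent to zero, in the notation of \eqref{eq:local}. After adding multiples of $xu$ to the $a_k$ and rescaling $v$, this gives
\begin{equation}\label{eq:local2}
S_p=\OO^{n-1}\oplus\OO\,(xu+yv).
\end{equation}
Our requirement is equivalent to $S$ being locally free at $p$. By \eqref{eq:chiK} we have $Z_\tau\subset Q_n$.

For fixed $f$, each point of $\Supp T$ contributes $n$ parameters. Indeed, at a smooth point we choose the point and a quotient of the $n$-dimensional fibre of $K$. At a node we choose a quotient of the $(n+1)$-dimensional fibre. After ordering the points, these choices form an open subset of a product of projective bundles over $\M_\tau\times\prod C_i^{t_i}$. Hence $Z_\tau$ is the disjoint union of $\mu(\tau)$ irreducible constructible sets, which we call the \emph{strata of pattern $\tau$}. A stratum $Z$ has dimension $\dim\M_\tau+n(t+\nu_2)$, that is,
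\begin{equation}\label{eq:dimZ}
\dim Z=Nd-r(g-1)+\sum_i(r-s_i)h_i-(N-n)t-\nu_1-(N-n+1)\nu_2 .
\end{equation}
Since $S$ determines $K$ and $T$, different strata are disjoint.

\begin{proposition}\label{prop:dense}
The union of the strata is dense in $Q_n$. In particular, each irreducible component of $Q_n$ is the closure of exactly one stratum.
\end{proposition}

\begin{proof}
Let $S\in Q_n$. Its maps $f_i$ have $\rho_i\geq0$, because the $C_i$ are Petri curves. We keep $K$ fixed and deform $K\to T$ to a quotient of the above kind. The problem is local in the analytic topology.

At a node $p$, the module $T_p$ is a vector space with two endomorphisms $X,Y$ such that $XY=YX=0$. A map $K_p\to T_p$ is given by the images of the generators. These are arbitrary, except that in case \eqref{eq:local} the images of $xu$ and $yv$ lie in $\ker Y$ and $\ker X$. So any deformation of $(X,Y)$ with constant ranks lifts to a deformation of the quotient.

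The pairs with $XY=YX=0$ and given ranks form a single orbit under $(X,Y)\mapsto(\phi X\psi^{-1},\psi Y\phi^{-1})$, with $\phi,\psi$ invertible. This orbit is irreducible, and it contains pairs of diagonal matrices whose non zero entries are distinct. Hence its general pair is conjugate to one of these. The same argument, with a single matrix, applies at a smooth point. We may therefore assume that $T$ has length at most one at smooth points and that $T_p=\CC_p^{m}$ at each node.

Write $K_p=\OO^{k}\oplus K'$, with $K'=0$ or $K'=\OO xu\oplus\OO yv$, and let $T'$ be the image of $K'$. Change the free generators so that some of them map to a basis of a complement of $T'$ and the others map to zero. Then $K_p\to T_p$ is a direct sum of zero maps, of maps to $\CC_p$ from $\OO$, $\OO xu$ or $\OO yv$, and of at most one map $K'\to\CC_p$ which is non zero on both $xu$ and $yv$. The maps of the second kind can be moved along a branch to distinct smooth points. This gives a point of a stratum.
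\end{proof}

\section{Irreducible components of the Quot schemes}\label{sec:comp}

We call $\tau$ \emph{admissible} if it satisfies \eqref{A} in the case $n=r$, or (B) in the case $n=1$. We will show that a stratum is dense in a component of $Q_n$ if and only if its pattern is admissible.

For $S\in Z_\tau$, let $D_i\subset C_i$ consist of the broken nodes on $C_i$ and of the $t_i$ smooth points of $\Supp T$ on $C_i$. By \eqref{eq:local} and \eqref{eq:local2}, the quotient $K_i/S_i$ has length one at the points of $D_i$ and vanishes elsewhere.

\begin{lemma}\label{lem:linear}
Let $U\subseteq V$ be a subspace, and let $\xi_q$, $q\in D$, be finitely many vectors in a space $X$ of dimension $h$, any $h$ or fewer of which are independent. Let $m_q\leq\dim V/U$ be non negative integers with $\sum m_q\leq h\dim V/U$. For general subspaces $R_q\subseteq V$ of given dimensions at most $m_q$, the map
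$$\bigoplus_qR_q\to X\otimes V/U,\qquad(z_q)\mapsto\sum\xi_q\otimes\bar z_q,$$
is injective.
\end{lemma}

\begin{proof}
One example is enough. List a basis of a complement of $U$ cyclically $h$ times, and let the $R_q$ be spanned by consecutive disjoint segments of this list. Each basis vector is then used for at most $h$ distinct indices $q$, and the corresponding $\xi_q$ are independent.
\end{proof}

\begin{proposition}\label{prop:adm}
If $\tau$ is admissible, the closure of every stratum $Z$ of pattern $\tau$ is a generically smooth irreducible component of $Q_n$.
\end{proposition}

\begin{proof}
Let $S\in Z$ be general and let $M=(A\otimes\OO_C)/S$. It is enough to prove that the tangent space $\Hom(S,M)$ has dimension at most $\dim Z$.

Put $m_{i,q}=N-n$ if $q\in D_i$ is a smooth point of $C$. If $p\in D_i$ is a node, put $m_{i,p}=1$ when $n=r$, and take $m_{i,p}$ as in (B) when $n=1$. By admissibility,
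\begin{equation}\label{eq:m}
m_{i,q}\leq r-s_i=\dim V/U_i,\qquad\sum_{q\in D_i}m_{i,q}\leq(r-s_i)h_i .
\end{equation}
In particular, if $s_i<r$ then $h_i\geq0$, and so $h^1(L_i)=h_i$.

\emph{Step 1: residues.} An element $\varphi\in\Hom(S,M)$ induces maps $S_i\to(A\otimes\OO_{C_i})/K_i$. These are rational sections $\varphi_i$ of $f_i^*T_{\PP^r}=(V\otimes L_i)/\OO_{C_i}$, with at most simple poles on $D_i$. In local trivializations, let $z_{i,q}\in V/f_i(q)$ be the residue of $\varphi_i$ at $q$. Projecting $\varphi_i$ to $(V/U_i)\otimes L_i$ we get
\begin{equation}\label{eq:res}
\sum_{q\in D_i}\xi_{i,q}\otimes\bar z_{i,q}=0\quad\text{in }H^1(L_i)\otimes V/U_i ,
\end{equation}
where $\xi_{i,q}\in H^1(L_i)=H^0(\omega_{C_i}\otimes L_i^{-1})^*$ is the evaluation at $q$. Any $h_i$ or fewer of the $\xi_{i,q}$ are independent, by (G2) and because the smooth points of $D_i$ are general.

\emph{Step 2: local constraints.} We find subspaces $R_{i,q}\subseteq V$, independent of $\varphi$, such that $z_{i,q}$ is the class of a vector of $R_{i,q}$.

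Let $n=r$. The residue is a map $K_i|_q\to A/K_i|_q$ which vanishes on the image of $S_i|_q$. So it lies on a fixed line of $V/f_i(q)$. If $q$ is a smooth point, this line is general, and we lift it to a general line $R_{i,q}$. If $q$ is a node $p=C_i\cap C_j$, the image of $S_i|_p$ is $K_i|_p\cap K_j|_p$, and we can take $R_{i,p}=f_j(p)$.

Let $n=1$. If $q$ is a smooth point, then $s_i=0$, and we take for $R_{i,q}$ any complement of $U_i=f_i(q)$. If $p=C_i\cap C_j$ has $c_p=1$, then
$$M_p=(\OO/x)u\oplus(\OO/y)v\oplus\OO^{N-2}.$$
Since $\varphi(xu)$ is killed by $y$, its value at $p$ is a multiple of $v$. So we take $R_{i,p}=f_j(p)$. If $c_p=2$, both $z_{i,p}$ and $z_{j,p}$ are classes of the same vector of $V$, namely the value of $\varphi(xu+yv)$ at $p$. By \eqref{eq:res} for $C_j$ we can take
$$R_{i,p}=\Big\{z\in V:\ \xi_{j,p}\otimes\bar z\in\sum_{q\in D_j\setminus\{p\}}\xi_{j,q}\otimes\bar R_{j,q}\ \text{ in } H^1(L_j)\otimes V/U_j\Big\}.$$
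This is a recursive definition, on the number of components lying beyond $p$ as seen from $C_i$.

\emph{Step 3: the residues vanish.} Fix $i$. For a node $p\in D_i$, the space $R_{i,p}$ depends only on the data beyond $p$, and it does so equivariantly for $\GL(V)$. Since $p$ is broken, we can move all the maps beyond $p$ by a general element of $\GL(V)$ without leaving our component of $\M_\tau$. This can be done independently for the different nodes of $D_i$. As $S$ is general, the $R_{i,q}$, $q\in D_i$, are therefore general subspaces for the purposes of Lemma \ref{lem:linear}.

We claim that $\dim R_{i,q}\leq m_{i,q}$. Only the recursive case needs proof. By induction the claim holds for the $R_{j,q}$ with $q\in D_j\setminus\{p\}$. Apply Lemma \ref{lem:linear} on $C_j$ to these spaces and, at $p$, to a general subspace $R'$ of dimension $m_{j,p}$. We get $R'\cap R_{i,p}=0$, so $\dim R_{i,p}\leq N-m_{j,p}=m_{i,p}$. This proves the claim. Now \eqref{eq:m}, \eqref{eq:res} and Lemma \ref{lem:linear} show that all the $z_{i,q}$ vanish.

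\emph{Step 4: the dimension.} The $\varphi_i$ are thus regular sections. They agree at the unbroken nodes, since $S$ is a subbundle there. We have
$$f_i^*T_{\PP^r}\simeq f_i^*T_{\PP(U_i)}\oplus L_i^{\oplus(r-s_i)},$$
and the first summand has no $H^1$, by the injectivity of the Petri map. So $h^0(f_i^*T_{\PP^r})=\sigma_i$, by \eqref{eq:mi}. These bundles are globally generated and the dual graph is a tree, so each unbroken node imposes $r$ independent conditions. Hence $(\varphi_i)$ lies in a space of dimension $\sum\sigma_i-r\nu_0=\dim\M_\tau$.

Finally, $M/T$ has depth one, so the kernel of $\varphi\mapsto(\varphi_i)$ is $\Hom(S,T)$. This has dimension $n(t+\nu_2)$, because $S$ is locally free along $\Supp T$. Thus $\dim\Hom(S,M)\leq\dim Z$.
\end{proof}

For the converse we need actual deformations. They will be holomorphic families over a small disc with coordinate $\lambda$, and we allow ramified base changes without further mention.

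\begin{lemma}\label{lem:open}
Let $n=1$, $S\in Z_\tau$ and $p\in D_j$, and let $z(\lambda)$ be an arc in $U_j$ with $z(0)=0$. There is a deformation $S_{j,\lambda}\subset U_j\otimes\OO_{C_j}$ of $S_j$ such that a generator of the fibre at $p$ maps to $z(\lambda)$, while the fibres at the other points of $D_j$ map to zero.
\end{lemma}

\begin{proof}
We have $S_j=L_j^{-1}(-D_j)$. Consider the triples formed by a line bundle $L'$ of degree $e_j+1$, an injection $U_j^*\to H^0(L')$ and a trivialization of $L'|_p$. They form a $\GL(U_j)$-bundle over $G^{s_j}_{e_j+1}(C_j)$, hence a smooth variety. Evaluation at $p$ maps this variety to $U_j$. The fibre over $0$ lies over $G^{s_j}_{e_j}(C_j)+p$, so it has codimension $s_j+1=\dim U_j$. Hence the evaluation is flat along this fibre, and $z(\lambda)$ lifts to an arc through the triple given by $L_j(p)$. We take $S_{j,\lambda}=(L'_\lambda)^{-1}(p-D_j)$.
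\end{proof}

For $S\in Z_\tau$ and a node $p\in C_j$, we define a subspace of $A$ by
$$A_{j,p}=\begin{cases}A&\text{if }c_p=0,\\ U_j&\text{if }c_p=2\text{ and }n=1,\\ K_j|_p&\text{otherwise.}\end{cases}$$
If $C_i$ is the other component through $p$, the image of $S_i|_p\to A$ lies in $A_{j,p}$.

\begin{lemma}\label{lem:extend}
Let $S\in Z_\tau$, let $B$ be a connected subcurve, and let $S_{B,\lambda}\subset A\otimes\OO_B$ be a deformation of $S_B$. Assume that for every node $p\in B\cap C_j$ with $j\notin B$, the map $\iota_\lambda\colon S_{B,\lambda}|_p\to A$ has image in $A_{j,p}$. Then $S$ has a deformation $S_\lambda$ in $Q_n$ with $(S_\lambda)_B=S_{B,\lambda}$.
\end{lemma}

\begin{proof}
The connected components $B'$ of $B^c$ can be treated separately. Each meets $B$ at a single node $p\in C_j$. Suppose we have a family $S'_\lambda\subset A\otimes\OO_{B'}$, and linear maps $\psi_\lambda\colon S_{B,\lambda}|_p\to S'_\lambda|_p$ compatible with the maps to $A$. Then
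$$\{(\sigma,\sigma')\in S_{B,\lambda}\oplus S'_\lambda:\ \psi_\lambda(\sigma(p))=\sigma'(p)\}$$
is a flat family of subsheaves of $A\otimes\OO_{B\cup B'}$, and it surjects onto $S_{B,\lambda}$. We construct such data, giving back $S_{B\cup B'}$ for $\lambda=0$. We trivialize the fibres $S_{B,\lambda}|_p$.

If $c_p=0$, then $\iota_0$ is injective. Choose $\phi_\lambda\in\GL(A)$ with $\phi_0=1$ and $\phi_\lambda\iota_0=\iota_\lambda$, and take $S'_\lambda=\phi_\lambda S_{B'}$.

If $c_p=1$, let $S'_\lambda$ be the constant sheaf which equals $K_j$ near $p$ and $S_{B'}$ elsewhere, and take $\psi_\lambda=\iota_\lambda$.

If $c_p=2$ and $n=r$, the inclusion $S_j\subset K_j$ is given near $p$ by a square matrix $\Phi(y)$, which is invertible for $y\neq0$ and has $\Phi(0)=\iota_0$. We regard $\iota_\lambda$ as a square matrix too, and replace $\Phi(y)$ with $\Phi(y)+\iota_\lambda-\iota_0$. For small $\lambda$ this matrix is still invertible on a fixed annulus around $p$. So its image glues with $S_{B'}$ and gives $S'_\lambda$, with $\psi_\lambda$ the identity.

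If $c_p=2$ and $n=1$, Lemma \ref{lem:open} allows us to extend the family to $B\cup C_j$. The hypothesis still holds for this curve, since the fibres at the other broken nodes of $C_j$ map to zero. We conclude by induction on the number of components of $B^c$.
\end{proof}

For a broken node $p=C_i\cap C_j$ we put $m^0_{i,p}=N-n\operatorname{codim}A_{j,p}$. This equals $s_j+1$ if $n=1$ and $c_p=2$, and it equals $1$ otherwise.

\begin{lemma}\label{lem:hall}
If $\tau$ is not admissible, one of the following holds:
\begin{itemize}
\item[(a)] $n=1$, and $s_i>0$, $t_i>0$ for some $i$;
\item[(b)] $n=1$, and $s_i+s_j\geq r$ for some node $p=C_i\cap C_j$ with $c_p=2$;
\item[(c)] there is a connected subcurve $B$, irreducible if $n=r$, whose $\nu_B$ singular points all have $c_p=2$, such that
\begin{equation}\label{eq:viol}
\sum_{i\in B}(r-s_i)h_i<(N-n)\sum_{i\in B}t_i+N\nu_B+\sum m^0_{i,p}.
\end{equation}
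The last sum runs over the broken nodes $p\in\Delta_B$, with $p\in C_i\subseteq B$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n=r$, (c) is the negation of \eqref{A}. Let $n=1$ and suppose that (a), (b) and (c) all fail. Then the integers
$$x_i=(r-s_i)h_i-rt_i-\sum_{p\in C_i\text{ broken}}m^0_{i,p},\qquad y_p=N-m^0_{i,p}-m^0_{j,p}\quad(c_p=2)$$
are non negative. Moreover $\sum_{p\in\Sing B}y_p\leq\sum_{i\in B}x_i$ for every connected $B$ whose singular points have $c_p=2$. The dual graph is a tree, so for any set of nodes with $c_p=2$, the sum of the $y_p$ is at most the sum of the $x_i$ over the components through them.

By Hall's marriage theorem we can write $y_p=y_{i,p}+y_{j,p}$, with non negative integers satisfying $\sum_py_{i,p}\leq x_i$. If $c_p=2$, put $m_{i,p}=m^0_{i,p}+y_{i,p}$, which is at most $N-m^0_{j,p}=r-s_i$. If $c_p=1$, put $m_{i,p}=1$; here $s_i<r$ because $x_i\geq0$. These integers satisfy (B).
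\end{proof}

\begin{proposition}\label{prop:nonadm}
If $\tau$ is not admissible, no stratum of pattern $\tau$ is dense in an irreducible component of $Q_n$.
\end{proposition}

\begin{proof}
Such a stratum would contain a non empty open subset of $Q_n$. So it is enough to deform any $S\in Z_\tau$ out of $Z_\tau$. We follow the cases of Lemma \ref{lem:hall}.

(a) Add the $t_i$ smooth points of $D_i$ as base points to the series of $f_i$. The resulting $g^{s_i}_{e_i+t_i}$ deforms to a base point free one. This gives a deformation of $S_i$ whose fibres at the broken nodes still map to zero, and along which $e_i$ increases. It extends to $C$ by Lemma \ref{lem:extend}.

(b) There is a vector $0\neq z\in U_i\cap U_j$. Deform $S_i$ by Lemma \ref{lem:open} with $z(\lambda)=\lambda z$, and extend to $C$ by Lemma \ref{lem:extend}. For $\lambda\neq0$ the fibre at $p$ does not map to zero, so $S_\lambda\notin Z_\tau$.

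(c) Let $e_B$ and $t_B$ be the sums of the $e_i$ and of the $t_i$ over $B$, and let $b$ be the number of broken nodes in $\Delta_B$. The sheaf $S_B$ is locally free, of degree $-d_B$, where $d_B=e_B+t_B+2\nu_B+b$. The dimension of a Quot scheme at a point is at least $\dim\Hom-\dim\operatorname{Ext}^1$ from the subsheaf to the quotient \cite[Proposition 2.2.8]{HL}. For the Quot scheme of $B$ at $S_B$, this number is $Nd_B-r(p_a(B)-1)$.

Near $S_B$, let $P$ be the locus defined by the conditions of Lemma \ref{lem:extend}. Each broken node of $\Delta_B$ imposes $N-m^0_{i,p}$ equations, so
$$\dim_{S_B}P\geq N(e_B+t_B+2\nu_B)-r(p_a(B)-1)+\sum m^0_{i,p}.$$

Let $P_0\subseteq P$ be the set of restrictions of points of $Z_\tau$. A point $S'$ of $P_0$ close to $S_B$ is determined by its maps $f'_i$, $i\in B$, and by its $t_B+\nu_B$ quotients of length one away from $\Delta_B$. Indeed, there is no choice at a broken node $p\in\Delta_B$. This is clear if $n=1$. If $n=r$, the saturation $K_i'$ has the same degree as $K_i$, so it is close to $K_i$ and $K'_i|_p\neq A_{j,p}$. The image of $S'|_p$ must then be $K'_i|_p\cap A_{j,p}$. Hence, near $S_B$,
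$$\dim P_0\leq\sum_{i\in B}\sigma_i+n(t_B+\nu_B)=Ne_B-r(p_a(B)-1-\nu_B)+\sum_{i\in B}(r-s_i)h_i+n(t_B+\nu_B).$$
Recall that $\nu_B=0$ unless $n=1$. So \eqref{eq:viol} says that this upper bound is smaller than the lower bound for $P$. There is therefore an arc in $P$ through $S_B$ which avoids $P_0$ for $\lambda\ne0$. By Lemma \ref{lem:extend} it extends to a deformation of $S$, which leaves $Z_\tau$.
\end{proof}

\section{Moduli spaces of coherent systems with $r+1$ sections}\label{sec:moduli}

It remains to decide which strata meet $Q_n^s$. Fix a pattern $\tau$. For a subcurve $B$ and $j\notin B$, let $b_j$ be the number of unbroken nodes in $C_j\cap B$. We call $B$ \emph{tight} if $B\neq C$ and $\kappa(B)=Nw_B$. In this case $\kappa(B)\leq r$, and we put
$$d'(B)=\sum_{i\in B}(e_i+t_i)+\sum_{p\in\Sing B}c_p+\#\{p\in\Delta_B:c_p=2\},$$
$$d''(B)=\begin{cases}\displaystyle d-\sum_{i\in B}t_i-\#\{p\in B:c_p=2\}&\text{if }\kappa(B)=r,\\[3mm]
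\displaystyle\sum_{i\in B}e_i+\#\{p\in B:c_p>0\}+\sum_{j\notin B,\ b_j<s_j}b_j+\sum_{j\notin B,\ b_j=s_j}e_j&\text{if }\kappa(B)<r.\end{cases}$$
Here ``$p\in B$'' includes the nodes of $\Delta_B$.

\begin{definition}\label{def:stable}
The pattern $\tau$ is \emph{stable in rank $n$} if $\kappa(B)\geq Nw_B$ for all subcurves $B$, and every tight $B$ satisfies
$$w_Bd-d'(B)<\wdeg\OO_B\quad(\text{case }n=1),\qquad\quad d''(B)-w_Bd<\wdeg\OO_B\quad(\text{case }n=r).$$
\end{definition}

In the notation of \eqref{eq:H}, let $H_B=\sum_{i\in B}H_i\subseteq H$.

\begin{lemma}\label{lem:span}
Let $f$ be a general point of a component of $\M_\tau$. Then $\dim U_B\geq Nw_B$ for all $B$ if and only if $\kappa(B)\geq Nw_B$ for all $B$. Assume that this holds. Then:
\begin{enumerate}
\item a subcurve $B\neq C$ has $\dim U_B=Nw_B$ if and only if it is tight;
\item if $B$ is tight, then $\dim H_B=\kappa(B)$, and for $j\notin B$ we have $b_j\leq s_j$ and $H_j\cap H_B$ is spanned by the $b_j$ vectors $\eta_{j,p}$ with $p\in B$ unbroken.
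\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:M} we have $\dim U_B=\min(N,\dim H_B)\leq\kappa(B)$. Call $B$ \emph{closed} if $b_j\leq s_j$ for all $j\notin B$. If $b_j>s_j$, then $H_j\subseteq H_B$ by (G1), and $\kappa(B\cup C_j)\leq\kappa(B)$. So every $B$ is contained in a closed subcurve $\bar B$ with $H_{\bar B}=H_B$ and $\kappa(\bar B)\leq\kappa(B)$.

Let $B$ be closed and $j\notin B$. Consider a linear combination of the relations in \eqref{eq:H} whose entries in $H_k$ vanish for all $k\notin B\cup C_j$. By (G1), if it involves a node of such a $C_k$, then it involves at least $s_k+2$ of them, and so at least two which are not on $B$. The nodes involved which are not on $B$ are thus the edges of a forest whose only possible leaf is $j$. Hence there are none. This gives the description of $H_j\cap H_B$ in (2). If the entry in $H_j$ vanishes too, then by (G1) only singular points of $B$ are involved. So $\dim H_B=\kappa(B)$ for all closed $B$, the case $B=C$ being clear.

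We conclude that $\dim U_B=\min(N,\kappa(\bar B))$ for every $B$, which proves the first assertion. Assume now that the inequalities hold. If $B\neq C$ has $\dim U_B=Nw_B$ or $\kappa(B)=Nw_B$, then $Nw_{\bar B}\le\kappa(\bar B)\leq Nw_B$. So $B=\bar B$ is closed, and (1) and (2) follow.
\end{proof}

\begin{proposition}\label{prop:stable}
A stratum of pattern $\tau$ meets $Q_n^s$ if and only if $\tau$ is stable in rank $n$.
\end{proposition}

\begin{proof}
Stability is open, so we may test a general point $S$ of the stratum. By Proposition \ref{prop:stab} and Lemma \ref{lem:span}, we may assume that $\kappa(B)\geq Nw_B$ for all $B$, and we only have to examine a tight subcurve $B$.

Let $n=1$. By \eqref{eq:local} and \eqref{eq:local2}, the degree of $E_i$ is $e_i+t_i+\#\{p\in C_i:c_p=2\}$. The sheaf $E$ is invertible except at the nodes with $c_p=1$, where it is the direct sum of its two restrictions. So $\chi(E_B)=\chi(\OO_B)+d'(B)$, and the condition $\chi(E_B)>w_B\chi(E)$ is that of Definition \ref{def:stable}.

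Let $n=r$, and put $U=U_B$ and $a=\dim U=Nw_B$. Let $K^U$ and $S^U$ be the intersections of $K$ and $S$ with $U^\perp\otimes\OO_C$. Then $S/S^U$ is the dual of $F^B$. We claim that
\begin{equation}\label{eq:SU}
\chi(S^U)=(N-a)\chi(\OO_C)-\chi(\OO_{B^c})-d+d''(B).
\end{equation}

We first compute $\chi(K^U)$. The map $\ell$ identifies $H_B$ with $U$, and it induces a general linear map $H/H_B\to V/U$. By Lemma \ref{lem:span}(2) and (G1), for $j\notin B$ the image of $f_j$ is not contained in $\PP(U)$, and the only nodes which $f_j$ sends to $\PP(U)$ are the $b_j$ unbroken nodes on $B$. If $a=r$, it follows that $(U^\perp\otimes\OO_C)/K^U\simeq\OO_{B^c}$.

If $a<r$, consider the projected maps $C_j\to\PP(V/U)$, $j\notin B$. Their degree $e_j'$ is $0$ if $b_j=s_j$. It is $e_j-b_j$ if $b_j<s_j$, by (G3) and because a general pencil in a base point free series has no base points. The projected maps agree at the unbroken singular points of $B^c$. They disagree at the broken ones, since the two vectors $\eta$ are non zero in $H/H_B$ and belong to different blocks. So \eqref{eq:chiK}, applied on $B^c$, gives
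$$\chi\big((U^\perp\otimes\OO_C)/K^U\big)=\chi(\OO_{B^c})+\sum_{j\notin B}e'_j+\#\{p\notin B:c_p>0\}.$$

Next we compute the length of $K^U/S^U$. The quotients $K\to\CC_q$ are general, so this length is the number of points $q\in\Supp T$ with $K^U_q\not\subseteq\mathfrak m_qK_q$. We check that this holds whenever $K^U_q\neq0$. At a smooth point, $K^U$ is a subbundle of $K$. At a node $p=C_i\cap C_j$ there are three cases.
\begin{itemize}
\item If $i,j\in B$, then $K^U_p$ contains a non zero constant section.
\item If $i\in B$ and $j\notin B$, take $\phi\in U^\perp$ which does not vanish on $f_j(p)$. Then $x\phi\in K^U_p$, and $x\phi\notin\mathfrak m_pK_p$ by \eqref{eq:local}.
\item If $i,j\notin B$ and $K^U_p\ne0$, then $a<r$ and the projected maps disagree at $p$. So $U^\perp$ generates $(V^*\otimes\OO_C)/K$ at $p$. Hence $K_p/K^U_p\simeq U^*\otimes\OO_p$ is free, and $K^U_p$ is a direct summand of $K_p$.
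\end{itemize}
The support of $K^U$ is $C$ if $a<r$, and it is $B$ if $a=r$. So the length is $t+\nu_2$ in the first case, and $\sum_{i\in B}t_i+\#\{p\in B:c_p=2\}$ in the second. Since $d-t-\nu_2=\sum e_i+\nu_1+\nu_2$, we obtain \eqref{eq:SU} in both cases.

By \eqref{eq:SU}, the sheaf $S/S^U$ has the same multirank as $\OO_C^{a-1}\oplus\OO_{B^c}$, and its Euler characteristic is smaller by $d''(B)$. The dual of $\OO_{B^c}$ is the ideal of $B$. So \eqref{eq:serre} gives
$$\chi(F^B)=a\chi(\OO_C)-\chi(\OO_B)+d''(B).$$
As $a=Nw_B$ and $\chi(E)=d+r\chi(\OO_C)$, the condition $\chi(F^B)<w_B\chi(E)$ is that of Definition \ref{def:stable}.
\end{proof}

We can now prove Theorems A and B.

\begin{theorem}\label{thm:main}
Let $C$ be a general curve of compact type and let $\w$ be any polarization. The irreducible components of $\G_n(d)$ are in bijection with the strata whose pattern has degree $d$, is admissible and is stable in rank $n$. There are $\mu(\tau)$ components for each such pattern $\tau$. They are generically smooth, of dimension
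$$\beta+\sum_i(r-s_i)h_i-(N-n)t-\nu_1-(N-n+1)\nu_2 .$$
The general member is generated if and only if $t=\nu_2=0$, and it is locally free if and only if $\nu_1=0$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:dense}, \ref{prop:adm} and \ref{prop:nonadm}, the components of $Q_n$ are the closures of the strata with admissible pattern, and they are generically smooth. Proposition \ref{prop:stable} says which of them meet $Q_n^s$. We conclude by \eqref{eq:bundle} and \eqref{eq:dimZ}. The last assertion follows from the definition of the strata.
\end{proof}

\begin{corollary}\label{cor:nonempty}
Under the same hypotheses, $\G_n(d)\neq\emptyset$ if and only if some pattern of degree $d$ is stable in rank $n$. If $\w$ is off the walls, this happens, for both values of $n$, if and only if
$$d\ \geq\ \min\Big(\#\Sigma+\sum_i\Big(g_i+s_i-\Big\lfloor\frac{g_i}{s_i+1}\Big\rfloor\Big)\Big).$$
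The minimum is taken over the integers $0\le s_i\le r$ and the sets $\Sigma$ of broken nodes for which $\kappa(B)\geq Nw_B$ for all $B$.
\end{corollary}

\begin{proof}
The first assertion follows from Propositions \ref{prop:dense} and \ref{prop:stable}. Off the walls, stability depends only on the $s_i$ and on $\Sigma$. The quantity in brackets is the least degree of a pattern with these data, and all larger degrees are reached by increasing $t_1$.
\end{proof}

\begin{remark}\label{rem:wall}
When $t=\nu_2=0$, conditions \eqref{A} and (B) coincide, and the dual span identifies the strata of $Q_1$ with those of $Q_r$. So the dual span maps a component of $\G_r(d)$ birationally to a component of $\G_1(d)$ exactly when its pattern has $t=\nu_2=0$ and is also stable in rank $1$.

On a wall the last condition can fail. Take $\gamma=2$, $r\geq2$, $w_1=1/N$, and the pattern with $s_1=0$, $s_2=r$, $e_2=d$. It is admissible. The only tight subcurve is $C_1$, with $d'(C_1)=0$ and $d''(C_1)=1$. For large $d$ the pattern is stable in rank $r$ and not in rank $1$.
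\end{remark}

\begin{example}\label{ex}
Let $\gamma=2$, $g_1=g_2=2$, $r=2$ and $\w=(\frac12,\frac12)$. Stability means $s_1,s_2\geq1$. By \eqref{A}, each triple $(s_i,e_i,t_i)$ is one of
$$(1,2,0),\qquad(1,2,1),\qquad(1,3,0),\qquad(2,e,0)\ \text{ with } e\geq4,$$
and the node can be broken only if both triples are $(1,2,0)$. We have $\beta=3d-14$.

The space $\G_2(d)$ is empty for $d\le3$, and it is a point for $d=4$, although $\beta=-2$. For $d=5$ we have $\beta=1$, and there are five components of dimension $2$, one of which contains no vector bundle. For $d=6$ there are seven components. For $d\geq7$ there are $d-1$ components, two of which have dimension $\beta+1$. The construction of \cite{BF1} applies for $d\ge10$ and gives $d-9$ of them.
\end{example}

\section{Nodal curves which are not of compact type}\label{sec:murphy}

Following \cite{Va}, two pointed schemes have the same \emph{singularity type} if they are related by a chain of smooth morphisms. We use Mn\"ev--Sturmfels universality in the form proved by Lee and Vakil \cite{LV}. Given a scheme $Y$ of finite type over $\mathbb Z$ and a point $y\in Y$, there are an incidence scheme and a smooth morphism from an open subset of it to $Y$ whose image contains $y$. Here an incidence scheme parametrizes configurations of distinct points and distinct lines in $\PP^2$, with prescribed incidences and non incidences, whose first four points are the standard frame.

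\begin{theorem}\label{thm:murphy}
Let $r=2$, let $Y$ be a scheme of finite type over $\mathbb Z$ and let $y\in Y(\CC)$. There are a dual graph, genera $g_i\geq2$, a polarization and a degree $d$ such that, for a general nodal curve with these data, the singularity type of $(Y_\CC,y)$ occurs on $\G_2(d)$ and on $\G_1(d)$. In particular, these spaces can have generically non reduced components.
\end{theorem}

\begin{proof}
Choose a complex configuration of points $x_1,\dots,x_m$ and lines which realizes the given singularity type. Let $I$ be the scheme of such configurations without the normalization of the first four points. It is the product of the incidence scheme with $\PGL(V)$.

Our curve $C$ has a component $C_k$ for each point $x_k$, a component $C_\Lambda$ for each line $\Lambda$, and one more component $C_0$, all of genus $m$. The curve $C_\Lambda$ meets $C_k$ once if $x_k\in\Lambda$, the curve $C_0$ meets every $C_k$ once, and there are no other nodes. We construct a morphism $f\colon C\to\PP^2$ which contracts $C_k$ to $x_k$. On $C_0$ we take a map of large degree with the required values at the nodes, so that $H^1(f^*T_{\PP^2}|_{C_0}(-\Delta_{C_0}))=0$.

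On $C_\Lambda$ we want a map to $\Lambda$ with the required values, given by a line bundle $L$ of degree $m+1$ with
$$H^1(L)=H^1(L^2(-\Delta_{C_\Lambda}))=0 .$$
Start from any map to $\Lambda$ given by a non special $L$ of degree $m+1$, and choose the nodes one after the other in the fibres over the $x_k\in\Lambda$. We have $h^0(L^2)=m+3$, while the sections of $L^2$ vanishing on a fibre form a space of dimension $2$. After composing with an automorphism of $\Lambda$, these fibres are reduced. There are at most $m$ nodes, so each of them can be chosen to impose a new condition on $H^0(L^2)$. This gives the second vanishing. As $L^2$ is the pullback of $T_\Lambda$, the map then follows any small deformation of the pointed curve, with the same values at the nodes. So it exists for a general pointed curve.

A small deformation of $f$, over any base, still contracts the $C_k$. It maps $C_\Lambda$ to a family of lines, because $h^0(L)=2$ and $h^1(L)=0$. We get a morphism from a neighbourhood of $f$ in $\Mor(C,\PP^2)$ to $I$. Its obstructions lie in the groups $H^1(L^2(-\Delta_{C_\Lambda}))$ and $H^1(f^*T_{\PP^2}|_{C_0}(-\Delta_{C_0}))$, so it is smooth at $f$.

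Give equal weights to $C_1,\dots,C_4$, and a total weight less than $1/12$ to the other components. A subcurve mapped to a point then has weight less than $1/3$, and a subcurve mapped to a line has weight less than $2/3$. By Proposition \ref{prop:stab}, $f$ defines a point of $Q_n^s$ for $n=1,2$. Near this point $Q_n$ coincides with $\Mor(C,\PP^2)$, and we conclude by \eqref{eq:bundle}.
\end{proof}

\begin{thebibliography}{BGMN}

\bibitem[AK]{AK} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[Bho]{Bho} U. N. Bhosle, \emph{Coherent systems on a nodal curve}, in: Moduli spaces and vector bundles, London Math. Soc. Lecture Note Ser. 359, Cambridge Univ. Press, 2009.

\bibitem[BGMN]{BGMN} S. Bradlow, O. Garc\'ia-Prada, V. Mu\~noz and P. Newstead, \emph{Coherent systems and Brill--Noether theory}, Internat. J. Math. 14 (2003), 683--733.

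\bibitem[BF1]{BF1} S. Brivio and F. F. Favale, \emph{Coherent systems on curves of compact type}, J. Geom. Phys. 158 (2020), arXiv:2004.02529.

\bibitem[BF2]{BF2} S. Brivio and F. F. Favale, \emph{On kernel bundles over reducible curves with a node}, Internat. J. Math. 31 (2020), arXiv:1907.09195.

\bibitem[BF3]{BF3} S. Brivio and F. F. Favale, \emph{Coherent systems and BGN extensions on nodal reducible curves}, Internat. J. Math. 33 (2022), arXiv:2104.06883.

\bibitem[BF4]{BF4} S. Brivio and F. F. Favale, \emph{Higher-rank Brill--Noether loci on nodal reducible curves}, arXiv:2204.13147.

\bibitem[But]{But} D. C. Butler, \emph{Birational maps of moduli of Brill--Noether pairs}, arXiv:alg-geom/9705009.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. 74 (1983), 371--418.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge Univ. Press, 2010.

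\bibitem[KN]{KN} A. King and P. Newstead, \emph{Moduli of Brill--Noether pairs on algebraic curves}, Internat. J. Math. 6 (1995), 733--748.

\bibitem[LV]{LV} S. H. Lee and R. Vakil, \emph{Mn\"ev--Sturmfels universality for schemes}, in: A celebration of algebraic geometry, Clay Math. Proc. 18 (2013), 457--468.

\bibitem[PR]{PR} M. Popa and M. Roth, \emph{Stable maps and Quot schemes}, Invent. Math. 152 (2003), 625--663.

\bibitem[Ra]{Ra} P. Rasul, \emph{Irreducibility of some Quot schemes on nodal curves}, arXiv:2401.10528.

\bibitem[SMS]{SMS} Suhas B N, S. Mazumdar and A. K. Singh, \emph{On the stability of kernel bundles over chain-like curves}, arXiv:2012.13130.

\bibitem[Va]{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\end{thebibliography}

\end{document}
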